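\documentclass[a4paper,oneside,11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Eb}{\mathbb{E}}
\newcommand{\Pb}{\mathbb{P}}
\newcommand{\Ind}{\mathbf{1}}
\newcommand{\e}{\varepsilon}
\newcommand{\les}{\lesssim}
\newcommand{\Norm}[1]{\left\|#1\right\|}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}

\title[Complementation of Bourgain--Rosenthal--Schechtman spaces]{Boyd indices, the Kruglov property and complementation of Bourgain--Rosenthal--Schechtman spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $X$ be a symmetric space on $(0,1)$, let $X^0$ be the closure of the dyadic step functions in $X$, and let $H_X$ be the associated dyadic Hardy space. We determine the countable ordinals $\alpha$ for which the Bourgain--Rosenthal--Schechtman space of index $\alpha$ is complemented in $X^0$ or in $H_X$. Complementation is equivalent to non-trivial Boyd indices from $\alpha=\omega\cdot2$ on in $X^0$, and from $\alpha=\omega\cdot3$ on in $H_X$. Both thresholds are sharp, and below them the answer involves the Kruglov property. This solves a problem of Konstantos, Motakis and Speckhofer.
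\end{abstract}

\maketitle

\section{Introduction}

Bourgain, Rosenthal and Schechtman \cite{BRS81} obtained uncountably many non-isomorphic complemented subspaces of $L_p$, $1<p<\infty$, $p\neq2$, by a transfinite construction. One starts from the constants, takes a disjoint sum of two copies at successor stages, and takes an independent sum at limit stages. The result is a family $R_\alpha$, $\alpha<\omega_1$, of spaces of random variables, which can be normed by any symmetric norm or by the symmetric norm of a square function. These versions are studied by Konstantos, Motakis and Speckhofer, who ask the following \cite[Problem 3]{KMS26}: is their complementation in $X^0$, or in $H_X$, equivalent to the Boyd indices of $X$ being non-trivial?

We show that the answer is yes for the family as a whole, and we find the exact condition for each $\alpha$. Finite ordinals give finite-dimensional spaces and are left aside. Precise definitions are in Section \ref{sec:prelim}.

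\subsection*{Question 1: Complementation in $X^0$}

Write $0\le a_X\le b_X\le1$ for the Boyd indices of $X$; they are \emph{non-trivial} if $a_X>0$ and $b_X<1$. For a random variable $f$, let
$$\pi(f)=f_1+\dots+f_{\mathcal N},$$
where the $f_i$ are copies of $f$, $\mathcal N$ is a Poisson variable of mean $1$, and all these variables are independent. For $r\in\{1,2\}$ we say that $X$ has property $(K_r)$ if there is a constant $C$ such that
$$\Norm{\pi(|f|^r)^{1/r}}_X\le C\Norm{f}_X,\qquad f\in X.$$
Property $(K_1)$ is the usual \emph{Kruglov property}, and it implies $(K_2)$. The K\"othe dual of $X$ is denoted by $X'$.

\begin{theorem}\label{thm:X}
Let $X$ be a symmetric space and $\alpha$ an infinite countable ordinal. Then $R_\alpha$ is complemented in $X^0$ if and only if:
\begin{enumerate}
\item for $\alpha<\omega\cdot2$, both $X$ and $X'$ have $(K_1)$;
\item for $\alpha\ge\omega\cdot2$, the Boyd indices of $X$ are non-trivial.
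\end{enumerate}
\end{theorem}

Both parts have close relatives in the theory of Rademacher series. Astashkin \cite{Ast11} proved that Rademacher series with independent coefficients span a complemented subspace exactly when $X$ and $X'$ have the Kruglov property. For arbitrary coefficients from $X$, the corresponding condition is that the Boyd indices be non-trivial, see \cite{Ast20}. Theorem \ref{thm:X} locates these two phenomena in the ordinal hierarchy. We prove it in full, by arguments that are needed again for the second question.

\subsection*{Question 2: Complementation in $H_X$}

Here Rademacher series are no obstruction, since they are complemented in every $H_X$. Moreover, M\"uller and Schechtman \cite{MS89} showed that an independent sum of finite-dimensional dyadic Hardy spaces is complemented in $H^1=H_{L_1}$, although $b_{L_1}=1$. So one Boyd index may be trivial at the first limit stage, and the issue is how long this can last.

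To place $R_\alpha$ inside $H_X$, one has to list the countably many independent signs from which it is built. We allow any \emph{enumeration} compatible with the construction, and call it \emph{standard} if the signs of each finite-dimensional summand are listed consecutively (Definition \ref{def:enum}). Our main result is the following.

\begin{theorem}\label{thm:H}
Let $X$ be a symmetric space and $\alpha$ an infinite countable ordinal, and fix a standard enumeration. Then $R_\alpha$ is complemented in $H_X$ if and only if:
\begin{enumerate}
\item for $\alpha<\omega\cdot2$, $X$ has $(K_2)$;
\item for $\omega\cdot2\le\alpha<\omega\cdot3$, $a_X>0$ and $X'$ has $(K_2)$;
\item for $\alpha\ge\omega\cdot3$, the Boyd indices of $X$ are non-trivial.
\end{enumerate}
The three conditions are necessary for every enumeration, and the equivalence in (3) holds for every enumeration.
\end{theorem}

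In particular, $R_\alpha$ is complemented in dyadic $H^1$ exactly when $\alpha<\omega\cdot2$. For $X=L\log L$ it is complemented in $H_X$ exactly when $\alpha<\omega\cdot3$.

\begin{corollary}\label{cor:main}
For a symmetric space $X$, the following are equivalent:
\begin{enumerate}
\item[(i)] the Boyd indices of $X$ are non-trivial;
\item[(ii)] every $R_\alpha$ is complemented in $X^0$;
\item[(iii)] every $R_\alpha$ is complemented in $H_X$;
\item[(iv)] $R_{\omega\cdot2}$ is complemented in $X^0$;
\item[(v)] $R_{\omega\cdot3}$ is complemented in $H_X$.
\end{enumerate}
\end{corollary}

The positive results rest on splitting a family of random variables into a head, controlled by majorization, and a tail, controlled in $L_2$. For the negative results we use a long chain of signs to tensorize the projection with an arbitrary function. When a Boyd index is trivial, this turns an estimate in $X$ into an estimate in $L_\infty$ or in $L_1$, which can be disproved by hand.

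Section \ref{sec:head} contains the head and tail estimates. The necessity of all the conditions is proved in Section \ref{sec:nec}, and their sufficiency in Section \ref{sec:suff}, which ends with examples.

Throughout, $A\les B$ means that $A\le CB$ with a constant that depends neither on the functions involved nor on their number.

\section{Preliminaries}\label{sec:prelim}

\subsection{Symmetric spaces}

By a \emph{symmetric space} we mean a rearrangement invariant Banach function space $X$ on $(0,1)$ with the Fatou property, normalized by $\Norm{\Ind}_X=1$. Every separable rearrangement invariant space is $X^0$ for such an $X$. For a random variable $f$ on any probability space, $f^*$ is the decreasing rearrangement of $|f|$ and $\Norm f_X=\Norm{f^*}_X$.

We use the following standard facts \cite{BS88}. One has $X''=X$ and $\Norm f_1\le\Norm f_X\le\Norm f_\infty$. If $\int_0^tg^*\le\int_0^tf^*$ for all $t\in(0,1)$, then $\Norm g_X\le\Norm f_X$; in particular, conditional expectations are contractions. The norm is lower semicontinuous for convergence in distribution.

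For two spaces $L_1$ and $L_q$ over the same measure space, we write
$$K_s(f;q)=\inf\{\Norm{f_1}_1+s\Norm{f_2}_q: f=f_1+f_2\},\qquad s>0.$$

\subsection{Boyd indices}

Let $D_tf(s)=f(s/t)$, where $f$ is extended by $0$. Then $\Norm{D_t}_{X\to X}\le\max(1,t)$, and
$$a_X=\sup_{t<1}\frac{\log\Norm{D_t}_{X\to X}}{\log t},\qquad b_X=\inf_{t>1}\frac{\log\Norm{D_t}_{X\to X}}{\log t}.$$
We need two classical results.
\begin{itemize}
\item[(B1)] If the indices of $X$ are non-trivial, so are those of $X'$, and every sublinear operator bounded on all $L_p$, $1<p<\infty$, is bounded on $X$ \cite[Chapter 3]{BS88}.
\item[(B2)] If $q>1/a_X$, the map $H_qf(t)=\big(t^{-1}\int_t^1(f^*)^q\big)^{1/q}$ is bounded on $X$ \cite[Theorem 2]{Mon96}.
\end{itemize}

The first part of the next lemma is due to Astashkin; we follow the formulation of Cadilhac \cite[Section 2.4]{Cad}. The second part is its counterpart for the upper index.

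\begin{lemma}\label{lem:tensor}
Let $\varphi,\psi\ge0$ be bounded random variables. Suppose that $\Norm{u\otimes\psi}_X\le C\Norm{u\otimes\varphi}_X$ for every dyadic step function $u\geq 0$.
\begin{enumerate}
\item If $a_X=0$, then $\Norm\psi_\infty\le C\Norm\varphi_\infty$.
\item If $b_X=1$ and $\varphi$ is a positive multiple of a non-zero indicator, then $\Norm\psi_1\le C\Norm\varphi_1$.
\end{enumerate}
\end{lemma}

\begin{proof}
If $\Pb(A)=p$, then $u\otimes\Ind_A$ and $D_pu$ have the same distribution. A decreasing function is an a.e. increasing limit of dyadic step functions. By the Fatou property, the hypothesis therefore holds for all $u\in X$.

(1) Here $\Norm{D_p}=1$ for all $p\le1$. Let $0<c<\Norm\psi_\infty$ and $p=\Pb(\psi>c)$. Then
$$c\Norm{D_pu}_X\le\Norm{u\otimes\psi}_X\le C\Norm\varphi_\infty\Norm u_X.$$
Taking the supremum over $u$ gives $c\le C\Norm\varphi_\infty$.

(2) Here $\Norm{D_t}=t$ for all $t\ge1$. We may assume that $\varphi=\Ind_A$, with $\Pb(A)=p$. Taking a conditional expectation gives
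$$\Norm\psi_1\Norm u_X\le\Norm{u\otimes\psi}_X\le C\Norm{D_pu}_X.$$
For $u=D_{1/p}v$ we have $\Norm{D_pu}_X\le\Norm v_X$. The supremum over $v$ yields $\Norm\psi_1/p\le C$.
\end{proof}

\subsection{Trees}

A \emph{tree} is a countable partially ordered set $T$ in which the predecessors of each node form a finite chain. There may be several minimal nodes. Let $(\e_t)_{t\in T}$ be the coordinates of $\{-1,1\}^T$, equipped with the uniform measure. For finite $A\subset T$, put $w_A=\prod_{t\in A}\e_t$. A \emph{polynomial} is a function of finitely many coordinates. We define $P_T$ on polynomials by
$$P_Tw_A=\begin{cases}w_A&\text{if $A$ is a chain (possibly empty)},\\0&\text{otherwise.}\end{cases}$$

Let $T_0=\emptyset$. Let $T_{\alpha+1}$ be $T_\alpha$ with a new node added below all the others. For a limit ordinal $\lambda$, let $T_\lambda$ be the disjoint union of the $T_\beta$, $\beta<\lambda$, nodes from different summands being incomparable. Thus $T_n$ is a chain of length $n$, and $T_{\lambda+k}$ is a chain of length $k$, which we call its \emph{stem}, with $T_\lambda$ on top. If $\beta\le\alpha$, then $T_\beta$ is a subset of $T_\alpha$ with the induced order. We write $P_\alpha=P_{T_\alpha}$.

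\begin{definition}\label{def:enum}
An \emph{enumeration} of an infinite tree $T$ is a listing $t_1,t_2,\dots$ of its nodes in which each node comes after its predecessors. A \emph{twig} of $T_\alpha$ is a copy of some $T_n$, $n<\omega$, introduced as a summand at a limit stage. An enumeration of $T_\alpha$ is \emph{standard} if the nodes of every twig are consecutive.
\end{definition}

Standard enumerations exist: collapse each twig to a point, enumerate the resulting tree, and expand the twigs again.

An enumeration identifies $(\e_t)$ with the Rademacher sequence. The completion of the polynomials for $\Norm\cdot_X$ is then $X^0$. Every polynomial is uniquely a finite sum
\begin{equation}\label{eq:dec}
f=\Eb f+\sum_t\e_tg_t,
\end{equation}
where $g_t$ depends only on the coordinates listed before $t$. Its dyadic square function is
$$Sf=\Big(|\Eb f|^2+\sum_tg_t^2\Big)^{1/2},$$
and $H_X$ is the completion of the polynomials for the norm $\Norm{Sf}_X$. Since no successor of $t$ is listed before $t$,
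\begin{equation}\label{eq:P}
P_Tf=\Eb f+\sum_t\e_t\,\Eb(g_t\mid\e_s,\ s<t).
\end{equation}

In either completion, $R_\alpha$ is the closed span of the $w_A$, where $A$ runs over the finite chains of $T_\alpha$. This is the tree description of the spaces given in \cite{BRS81}.

\begin{lemma}\label{lem:rudin}
The space $R_\alpha$ is complemented in $X^0$, or in $H_X$, if and only if $P_\alpha$ is bounded for the corresponding norm.
\end{lemma}

\begin{proof}
This is Rudin's averaging argument. The translations $\tau_\eta$, $\eta\in\{-1,1\}^{T_\alpha}$, form a strongly continuous group of isometries for both norms. If $\Pi$ is a bounded projection onto $R_\alpha$, put $\widetilde\Pi f=\int\tau_\eta\Pi\tau_\eta f\,d\eta$. Then
$$\widetilde\Pi w_A=\int w_A(\eta)\,\tau_\eta(\Pi w_A)\,d\eta.$$
This equals $w_A$ if $A$ is a chain. If $A$ is not a chain it equals $0$, since the continuous map $x\mapsto\int w_A(\eta)\tau_\eta x\,d\eta$ vanishes on $R_\alpha$. Hence $\widetilde\Pi$ extends $P_\alpha$. The converse is clear.
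\end{proof}

If $T'\subset T$ carries the induced order and enumeration, then $P_{T'}$ is the restriction of $P_T$ to functions of $(\e_t)_{t\in T'}$, and both norms restrict correctly. Hence $\Norm{P_{T'}}\le\Norm{P_T}$.

\section{Head and tail estimates}\label{sec:head}

In this section $\Omega=\Omega_1\times\dots\times\Omega_N$ is a product of probability spaces, and $\Eb_n$ is the conditional expectation given the $n$-th coordinate. After multiplying each factor by $(0,1)$, we may assume that the factors are atomless. Functions on $\Omega$ are bounded.

For a function $Y$ on a measure space, set
$$\tn Y_X=\Norm{Y^*\Ind_{(0,1)}}_X+\Norm{Y^*\Ind_{(1,\infty)}}_2 .$$
We call the two terms the \emph{head} and the \emph{tail}. A family $Y=(Y_n)$, where $Y_n$ is a function on $\Omega_n$, is regarded as one function on the disjoint union of the $\Omega_n$.

\subsection{Independent variables}

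The next inequalities go back to Johnson and Schechtman \cite{JS89}, and to Astashkin and Sukochev \cite{AS05,AS07} in the presence of the Kruglov property. We include a proof because the dependence of the constants matters later.

\begin{lemma}\label{lem:JS}
Let $Y_n$ be a function on $\Omega_n$ for each $n$.
\begin{enumerate}
\item If $X$ has $(K_1)$, then $\Norm{\sum_n(Y_n-\Eb Y_n)}_X\les\tn Y_X$.
\item If $X$ has $(K_2)$, then $\Norm{(\sum_nY_n^2)^{1/2}}_X\les\tn Y_X$.
\end{enumerate}
The implied constants depend only on the constant in $(K_1)$, respectively $(K_2)$.
\end{lemma}

\begin{proof}
Let $r=1$ in the first case and $r=2$ in the second. Normalize so that $\tn Y_X=1/4$, and put $a=Y^*(1/2)$, so that $a\le1/2$. Write $Y_n=U_n+V_n$ with $U_n=Y_n\Ind_{\{|Y_n|>a\}}$.

We have $\sum_n\Pb(U_n\ne0)\le1/2$. So there is a random variable $h\ge0$ with $\Pb(h>s)=2\sum_n\Pb(|U_n|>s)$ for $s>0$, and $\Norm h_X\le2\tn Y_X$. The variable $\pi(h^r)$ is distributed as a sum of independent compound Poisson variables $\xi_n$, where the L\'evy measure of $\xi_n$ is twice the law of $|U_n|^r$ on $(0,\infty)$. Since $1-e^{-2p}\ge p$ for $p\le1/2$, $\xi_n$ stochastically dominates $|U_n|^r$. Hence
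$$\Norm{\Big(\sum_n|U_n|^r\Big)^{1/r}}_X\le\Norm{\pi(h^r)^{1/r}}_X\les1.$$
Also $\sum_n\Eb|U_n|\le\tn Y_X$, which takes care of the centering when $r=1$.

Next, $|V_n|\le1/2$ and $\sum_n\Eb V_n^2\le a^2+\tn Y_X^2\le1$. Put $Z=\sum_n(V_n-\Eb V_n)$ if $r=1$, and $Z=\sum_nV_n^2$ if $r=2$. Bennett's estimate gives $\Eb e^{\pm tZ}\le\exp(e^t-1)$ for $t\ge0$ in both cases. With $t=\log(4j)$ we get, for integers $j\ge1$,
$$\Pb(|Z|\ge4j)\le\frac2e\Big(\frac{e}{4j}\Big)^{4j}\le\frac1{e\,j!}\le\Pb(\mathcal N\ge j).$$
So $|Z|$ is stochastically dominated by $4(1+\mathcal N)$. As $\mathcal N=\pi(\Ind)$, it follows that $\Norm{|Z|^{1/r}}_X\les1$.
\end{proof}

\subsection{Conditional expectations}

We now bound $\tn Y_X$ from above. Choose a subset $E$ of measure $1$ of the disjoint union on which $|Y|$ is distributed as $Y^*\Ind_{(0,1)}$, and let $\sigma$ be the tail. If $\sigma\le Y^*(1)$, the tail is at most the head. Otherwise $h=\sigma^{-1}Y\Ind_{E^c}$ satisfies
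\begin{equation}\label{eq:test}
|h_n|\le1,\qquad\sum_n\Eb h_n^2=1,\qquad\sum_n\Eb Y_nh_n=\sigma.
\end{equation}
In that case $\tn h_{X'}\le2$. The head is computed by testing against families supported in $E$. Consequently
\begin{equation}\label{eq:dual}
\tn Y_X\le3\sup\Big\{\Big|\sum_n\Eb Y_nh_n\Big|:\tn h_{X'}\le1\Big\}.
\end{equation}

\begin{proposition}\label{prop:cond}
Let $f$ and $G_1,\dots,G_N\ge0$ be functions on $\Omega$, and put $G=(\sum_nG_n^2)^{1/2}$.
\begin{enumerate}
\item If $X'$ has $(K_1)$, then $\tn{(\Eb_nf-\Eb f)_n}_X\les\Norm f_X$.
\item If $X'$ has $(K_2)$, then $\tn{(\Eb_nG_n)_n}_X\les\Norm G_X$.
\item If each $G_n$ depends only on the first $n$ coordinates, then $\tn{(\Eb_nG_n)_n}_X\le8\Norm G_X$ for every $X$.
\end{enumerate}
\end{proposition}

\begin{proof}
For (1) and (2), combine \eqref{eq:dual} and Lemma \ref{lem:JS} in $X'$ with
$$\sum_n\Eb\big[(\Eb_nf-\Eb f)h_n\big]=\Eb\Big[f\sum_n(h_n-\Eb h_n)\Big]$$
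and
$$\Big|\sum_n\Eb\big[(\Eb_nG_n)h_n\big]\Big|\le\Eb\Big[G\Big(\sum_nh_n^2\Big)^{1/2}\Big].$$

For (3), put $Y_n=\Eb_nG_n$. We begin with the head. Given $t\le1/2$, choose events $A_n\subset\Omega_n$ with
$$\sum_n\Pb(A_n)=t,\qquad\sum_n\Eb G_n\Ind_{A_n}=\int_0^tY^*.$$
The event $\bigcup_{k>n}A_k$ has probability at most $1/2$ and is independent of $G_n\Ind_{A_n}$. The sets $B_n=A_n\setminus\bigcup_{k>n}A_k$ are disjoint, with total measure at most $t$. Therefore
$$\int_0^tY^*\le2\sum_n\Eb G_n\Ind_{B_n}\le2\int_0^tG^*.$$
So $\int_0^tY^*\le4\int_0^tG^*$ for all $t\le1$, and the head is at most $4\Norm G_X$.

For the tail we may assume \eqref{eq:test}. We use the classical argument for Fefferman's inequality, which also underlies the inequalities of L\'epingle \cite{Lep78} and Bourgain \cite{Bou84}. Let $\Gamma_n=(\sum_{k\le n}G_k^2)^{1/2}$ and $\Gamma_0=0$. With the convention $0/0=0$,
$$\sigma=\sum_n\Eb G_nh_n\le\Big(\Eb\sum_n\frac{G_n^2}{\Gamma_n}\Big)^{1/2}\Big(\Eb\sum_n\Gamma_nh_n^2\Big)^{1/2}.$$
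Since $G_n^2/\Gamma_n\le2(\Gamma_n-\Gamma_{n-1})$, the first expectation is at most $2\Eb G$. The second one equals
$$\sum_k\Eb\Big[(\Gamma_k-\Gamma_{k-1})\sum_{n\ge k}h_n^2\Big].$$
It is also at most $2\Eb G$, because $h_k^2\le1$ and $h_n$ is independent of $\Gamma_k-\Gamma_{k-1}$ for $n>k$. Hence $\sigma\le2\Norm G_X$.
\end{proof}

\subsection{$K$-functionals}

\begin{lemma}\label{lem:K}
Suppose that $a_X>0$, and fix a finite $q>\max(2,1/a_X)$. Let $W$ and $Z$ be functions with $K_s(W;r)\le K_s(Z;r)$ for all $s>0$ and $r\in\{2,q\}$. Then $\tn W_X\les\tn Z_X$.
\end{lemma}

\begin{proof}
If $W=W_1+W_2$, then $W^*(t)\le2\Norm{W_1}_1/t+W_2^*(t/2)$. So the tail of $W$ is at most
$$2K_1(W;2)\le2K_1(Z;2)\le2\tn Z_X.$$

For the head, let $t<1$ and $s=t^{1-1/q}$. H\"older's inequality gives $\int_0^tW^*\le K_s(W;q)$. Cutting $Z^*$ at $t$ gives
$$K_s(Z;q)\le\int_0^tZ^*+t\,\phi(t),\qquad\phi(t)=\Big(\frac1t\int_t^\infty(Z^*)^q\Big)^{1/q}.$$
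Since $\phi$ is decreasing, $\int_0^tW^*\le\int_0^t(Z^*+\phi)$. It remains to estimate $\phi$ on $(0,1)$. We have
$$\phi(t)\le H_q(Z^*\Ind_{(0,1)})(t)+t^{-1/q}\Norm{Z^*\Ind_{(1,\infty)}}_q.$$
Here $t^{-1/q}\le1+H_q\Ind(t)$. The last norm is at most $\tn Z_X$, by interpolation between $L_2$ and $L_\infty$. Now (B2) gives $\Norm{\phi\Ind_{(0,1)}}_X\les\tn Z_X$.
\end{proof}

\begin{remark}\label{rem:pi}
One can realize $\pi$ as the linear map $f\mapsto\sum_{i\le\mathcal N}f(\theta_i)$, with independent uniform variables $\theta_i$. Its norm on $L_r$ is at most $\Norm{\mathcal N}_r$, so
$$K_s(\pi(f);r)\le\Norm{\mathcal N}_r\,K_s(f;r).$$
This has two consequences. First, the spaces normed by $K_s(\cdot\,;r)/K_s(\Ind;r)$ have $(K_1)$, hence $(K_2)$, with a constant independent of $s$. Second, Lemma \ref{lem:K} gives the known fact that $a_X>0$ implies $(K_1)$.
\end{remark}

\section{Necessity of the conditions}\label{sec:nec}

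The following test functions are used several times. Let $N=2^l\geq 2$, and let $f\ge0$ be a dyadic step function. Take disjoint sets of nodes $D_1,\dots,D_N$, each of a sufficiently large size $L$, and let $\Eb_n$ be the conditional expectation given $(\e_t)_{t\in D_n}$. With the coordinates in $D_n$, build an event $A_n$ of probability $1/N$ and a copy of $f$ independent of it. Let $f_n$ be the product of this copy and $\Ind_{A_n}$.

As $N\to\infty$, $\sum_nf_n^r$ tends in distribution to $\pi(f^r)$. By the Fatou property, $(K_r)$ follows as soon as
\begin{equation}\label{eq:Kr}
\Norm{\Big(\sum_nf_n^r\Big)^{1/r}}_X\les\Norm f_X\quad\text{uniformly in $N$ and $f$.}
\end{equation}

\subsection{Symmetric spaces}

\begin{proposition}\label{prop:necX}
If $P_\omega$ is bounded on $X^0$, then $X$ and $X'$ have $(K_1)$. If $P_{\omega\cdot2}$ is bounded on $X^0$, then the Boyd indices of $X$ are non-trivial.
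\end{proposition}

\begin{proof}
Choose the $D_n$ inside distinct twigs of $T_\omega$. On functions of these coordinates, $P_\omega=\Eb+\sum_n(\Eb_n-\Eb)$. Put $c=(1-1/N)^{N-1}\ge1/e$ and
$$F=\sum_nf_n\prod_{k\ne n}\Ind_{A_k^c}-(\Eb f)\prod_k\Ind_{A_k^c}.$$
The first sum has disjointly supported terms and exceeds $s>0$ with probability $c\,\Pb(f>s)$. Hence $\Norm F_X\le2\Norm f_X$. On $A_n^c$, the terms of the first sum with index different from $n$ contribute $c\,\Eb f$ to $\Eb_nF$, and the last term contributes $-c\,\Eb f$. So $\Eb_nF=cf_n$ and
$$P_\omega F=c\sum_nf_n-c\Big(1-\frac1N\Big)\Eb f.$$
This gives \eqref{eq:Kr} with $r=1$. Since $P_\omega$ is self-adjoint, it is also bounded for the norm of $X'$, and $X'$ has $(K_1)$ too.

Now suppose that $P_{\omega\cdot2}$ is bounded. For every $k$, the tree $T_{\omega\cdot2}$ contains $T_{\omega+k}$. In the latter, choose $N$ incomparable nodes above the stem and call their coordinates $\e_1,\dots,\e_N$. If $u$ is a function of the stem and $h$ a function of $\e_1,\dots,\e_N$, then $P_{\omega+k}(u\otimes h)=u\otimes Qh$, where $Q$ is the orthogonal projection onto the span of $\Ind,\e_1,\dots,\e_N$. As $k$ is arbitrary, Lemma \ref{lem:tensor} applies to $\varphi=|h|$ and $\psi=|Qh|$, with $C=\Norm{P_{\omega\cdot2}}$.

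Put $\rho=1+\sum_n\e_n$, so that $\Norm\rho_1\to\infty$ as $N\to\infty$. For $h=\operatorname{sign}\rho$, the value of $Qh$ at $(1,\dots,1)$ is $\Norm\rho_1$. This rules out $a_X=0$. For $h$ the indicator of the point $(1,\dots,1)$, we have $\Norm{Qh}_1=\Norm\rho_1\Norm h_1$. This rules out $b_X=1$.
\end{proof}

\subsection{Hardy spaces}

In this subsection the enumeration is arbitrary. We consider the inequality
\begin{equation}\label{eq:V}
\Norm{u\otimes\Big(\sum_n(\Eb_nG_n)^2\Big)^{1/2}}_X\le C\Norm{u\otimes\Big(\sum_nG_n^2\Big)^{1/2}}_X,
\end{equation}
for functions $G_n$ of the coordinates in $D_1\cup\dots\cup D_N$ and dyadic step functions $u\ge0$. We call $(G_n)$ \emph{adapted} if each $G_n$ depends only on $D_1\cup\dots\cup D_n$. Up to $\omega\cdot3$, each limit stage forces a stronger form of \eqref{eq:V}.

\begin{lemma}\label{lem:config}
Suppose that $P_\alpha$ has norm $C<\infty$ on $H_X$. Then \eqref{eq:V} holds for all $N$ and $L$ in the following cases:
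\begin{enumerate}
\item $\alpha\ge\omega$, $u=\Ind$ and $(G_n)$ is adapted;
\item $\alpha\ge\omega\cdot2$, $u$ is arbitrary and $(G_n)$ is adapted;
\item $\alpha\ge\omega\cdot2$, $u=\Ind$ and $(G_n)$ is arbitrary;
\item $\alpha\ge\omega\cdot3$, and $u$ and $(G_n)$ are arbitrary.
\end{enumerate}
\end{lemma}

\begin{proof}
Realize $u$ as a function of $k$ signs, with $k=0$ if $u=\Ind$.

In cases (1) and (2), $T_\alpha$ contains $T_{\omega+k}$. The twigs of $T_\omega$ are finite and their lengths are unbounded. So we can select $N$ twigs of length greater than $L$, each listed entirely after the previous one. Let $D_n$ consist of the first $L$ nodes of the $n$-th selected twig, and let $t_n$ be the next node of that twig.

In cases (3) and (4), $T_\alpha$ contains $T_{\omega\cdot2+k}$. In $T_{\omega\cdot2}$, select the summands $T_{\omega+L+n}$, $1\le n\le N$. Let $D_n$ consist of the first $L$ nodes of the stem of the $n$-th summand. There are infinitely many nodes above $D_n$. So one of them, $t_n$, is listed after all of $D_1\cup\dots\cup D_N$.

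In all cases, place $u$ on the stem of length $k$ and put $F=\sum_n\e_{t_n}uG_n$. The function $uG_n$ depends only on coordinates listed before $t_n$, so this is the decomposition \eqref{eq:dec} of $F$. Among the coordinates on which $uG_n$ may depend, the predecessors of $t_n$ are those of this stem and those of $D_n$. By \eqref{eq:P},
$$P_\alpha F=\sum_n\e_{t_n}u\,\Eb_nG_n,$$
and \eqref{eq:V} is the inequality $\Norm{SP_\alpha F}_X\le C\Norm{SF}_X$.
\end{proof}

\begin{proposition}\label{prop:necH}
Suppose that $P_\alpha$ is bounded on $H_X$. If $\alpha\ge\omega$, then $X$ has $(K_2)$. If $\alpha\ge\omega\cdot2$, then $a_X>0$ and $X'$ has $(K_2)$. If $\alpha\ge\omega\cdot3$, then also $b_X<1$.
\end{proposition}

\begin{proof}
The family $G_n=f_n\prod_{k<n}\Ind_{A_k^c}$ is adapted and disjointly supported. It satisfies
$$\Pb\Big(\Big(\sum_nG_n^2\Big)^{1/2}>s\Big)\le\Pb(f>s),\qquad\Eb_nG_n\ge f_n/e.$$
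Case (1) of Lemma \ref{lem:config} therefore gives \eqref{eq:Kr} with $r=2$.

Let $\alpha\ge\omega\cdot2$, and take $f=\Ind$ in the same family. Then $\sum_nG_n^2\le1$, while $\sum_n(\Eb_nG_n)^2\ge N/e^2$ on $\bigcap_nA_n$. By case (2) and Lemma \ref{lem:tensor}(1), $a_X=0$ would give $\sqrt N/e\le C$ for all $N=2^l$. So $a_X>0$.

By case (3), the self-adjoint map $(G_n)\mapsto(\Eb_nG_n)$ has norm at most $C$ on $X(\ell_2^N)$. It then has norm at most $C$ on $X'(\ell_2^N)$. The first paragraph, applied to $X'$, shows that $X'$ has $(K_2)$.

Finally, let $\alpha\ge\omega\cdot3$. Put $B=\bigcap_nA_n$ and $p=\Pb(B)$, and take $G_n=\Ind_B$ for all $n$. Then $\varphi=(\sum_nG_n^2)^{1/2}=\sqrt N\,\Ind_B$ and $\Eb_nG_n=pN\Ind_{A_n}$. Since $\Pb(\bigcup_nA_n)\ge1/2$, the function $\psi=(\sum_n(\Eb_nG_n)^2)^{1/2}$ satisfies
$$\Norm\psi_1\ge\frac{pN}2=\frac{\sqrt N}2\Norm\varphi_1.$$
By case (4) and Lemma \ref{lem:tensor}(2), $b_X\neq1$.
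\end{proof}

\section{Sufficiency of the conditions}\label{sec:suff}

\subsection{Non-trivial indices and successor stages}

We rely on the theorem of \cite[Section 3]{BRS81}: for the tree $\mathcal D$ of finite binary words ordered by extension, $P_{\mathcal D}$ is bounded on $L_p$ for $1<p<\infty$.

\begin{proposition}\label{prop:boyd}
If the Boyd indices of $X$ are non-trivial, then $P_\alpha$ is bounded on $X^0$ and on $H_X$, for every $\alpha$ and every enumeration.
\end{proposition}

\begin{proof}
Each node of $T_\alpha$ can be labelled by a finite sequence of integers $(n_1,\dots,n_j)$ so that the order becomes extension of sequences. Sending this node to the word $0^{n_1}1\cdots0^{n_j}1$ embeds $T_\alpha$ in $\mathcal D$. So $P_\alpha$ is bounded on every $L_p$, $1<p<\infty$, and hence on $X$ by (B1).

By Paley's inequality and (B1), $S$ is bounded on $X$ and on $X'$. Since $|\Eb fg|\le\Eb(Sf\cdot Sg)$, duality shows that $\Norm{Sf}_X$ and $\Norm f_X$ are equivalent on polynomials.
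\end{proof}

\begin{lemma}\label{lem:succ}
If $P_\alpha$ is bounded on $X^0$, so is $P_{\alpha+1}$. The same holds on $H_X$, when $T_\alpha$ carries the enumeration induced by that of $T_{\alpha+1}$.
\end{lemma}

\begin{proof}
The new node is listed first. Let $f_\pm$ be the functions obtained from $f$ by fixing its coordinate at $\pm1$. Then $(P_{\alpha+1}f)_\pm=P_\alpha f_\pm$. In both spaces the norm of $f$ is equivalent to the sum of the norms of $f_+$ and $f_-$.
\end{proof}

\subsection{The first limit stage}

\begin{proposition}\label{prop:omega}
\begin{enumerate}
\item If $X$ and $X'$ have $(K_1)$, then $P_\omega$ is bounded on $X^0$.
\item If $X$ has $(K_2)$ and the enumeration is standard, then $P_\omega$ is bounded on $H_X$. Its norm is controlled by the constant in $(K_2)$ alone.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $\Eb_n$ be the conditional expectation given the $n$-th twig. Then
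$$P_\omega f=\Eb f+\sum_n(\Eb_nf-\Eb f).$$
So (1) follows from Lemma \ref{lem:JS}(1) and Proposition \ref{prop:cond}(1).

For (2), number the twigs in the order in which they are listed. Decompose $f$ as in \eqref{eq:dec}, and let $G_n^2$ be the sum of the $g_t^2$ over the $n$-th twig. Then $G_n$ depends only on the first $n$ twigs. For $t$ in the $n$-th twig, the conditional expectation in \eqref{eq:P} is $\Eb_ng_t$. Minkowski's inequality gives
$$(SP_\omega f)^2\le|\Eb f|^2+\sum_n(\Eb_nG_n)^2.$$
We conclude with Lemma \ref{lem:JS}(2) and Proposition \ref{prop:cond}(3).
\end{proof}

\subsection{The second limit stage}

The operators $P_{\omega+k}$, $k\geq 0$, now have to be controlled simultaneously. Lemma \ref{lem:succ} loses a constant at each step, so it cannot do this. We use instead an inequality between $K$-functionals, which is stable under disjoint sums.

\begin{lemma}\label{lem:sum}
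Let a measure space be a finite disjoint union of probability spaces, each multiplied by a positive weight. Let $1<r<\infty$, and let $W$ and $Z$ be simple functions such that $K_s(W;r)\le CK_s(Z;r)$ for all $s>0$ on each of these probability spaces. Then $K_s(W;r)\le3CK_s(Z;r)$ for all $s>0$ on the union.
\end{lemma}

\begin{proof}
Let $Z=Z_1+Z_2$ on the union. After an arbitrarily small perturbation, neither term vanishes identically on any of the probability spaces. On each of them, apply the hypothesis with $s=\Norm{Z_1}_1/\Norm{Z_2}_r$. It gives a decomposition $W=W_1+W_2$ on that space with
$$\Norm{W_1}_1\le3C\Norm{Z_1}_1,\qquad\Norm{W_2}_r\le3C\Norm{Z_2}_r.$$
Summing the first inequalities, and the $r$-th powers of the second ones, with the given weights shows that both hold on the union.
\end{proof}

\begin{proposition}\label{prop:omega2}
If $a_X>0$, $X'$ has $(K_2)$ and the enumeration is standard, then $P_{\omega\cdot2}$ is bounded on $H_X$.
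\end{proposition}

\begin{proof}
Decompose a polynomial $f$ as in \eqref{eq:dec}. For $\beta<\omega\cdot2$, let $\Eb_\beta$ be the conditional expectation given the summand $T_\beta$. Put
$$G_\beta=\Big(\sum_{t\in T_\beta}g_t^2\Big)^{1/2},\qquad f_\beta=\sum_{t\in T_\beta}\e_t\,\Eb_\beta g_t,$$
and
$$Z_\beta=Sf_\beta,\qquad W_\beta=SP_\beta f_\beta.$$
Only finitely many of these functions are non-zero. The variables $W_\beta$ are independent, and by \eqref{eq:P},
$$(SP_{\omega\cdot2}f)^2=|\Eb f|^2+\sum_\beta W_\beta^2.$$
The space $X$ has $(K_2)$ by Remark \ref{rem:pi}. Hence Lemma \ref{lem:JS}(2) gives
\begin{equation}\label{eq:s1}
\Norm{SP_{\omega\cdot2}f}_X\les|\Eb f|+\tn W_X.
\end{equation}
By Minkowski's inequality, $Z_\beta\le\Eb_\beta G_\beta$. So Proposition \ref{prop:cond}(2) gives
\begin{equation}\label{eq:s2}
\tn Z_X\les\Norm{Sf}_X.
\end{equation}
It remains to compare $W$ and $Z$. Fix $1<r<\infty$.

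If $\beta$ is finite, then $W_\beta=Z_\beta$. If $\beta=\omega+k$, fix the $k$ coordinates of the stem of $T_\beta$. The stem is listed before the rest of $T_\beta$, so its contribution to $Z_\beta^2$, and to $W_\beta^2$, is then the same constant $\kappa^2$. Consider the polynomial
$$F=\kappa+\sum_{t\in T_\omega}\e_t\,\Eb_\beta g_t$$
on the copy of $T_\omega$ above the stem, whose induced enumeration is standard. On this fibre, $Z_\beta=SF$ and $W_\beta=SP_\omega F$.

Apply Proposition \ref{prop:omega}(2) in the space normed by $K_s(\cdot\,;r)/K_s(\Ind;r)$. By Remark \ref{rem:pi}, we obtain on every fibre
$$K_s(W_\beta;r)\le C_rK_s(Z_\beta;r),\qquad s>0,$$
where $C_r\geq 1$ depends only on $r$. By Lemma \ref{lem:sum}, $K_s(W;r)\le3C_rK_s(Z;r)$ on the disjoint union. Lemma \ref{lem:K} now gives $\tn W_X\les\tn Z_X$. Together with \eqref{eq:s1} and \eqref{eq:s2}, this completes the proof.
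\end{proof}

\begin{proof}[Proof of Theorems \ref{thm:X} and \ref{thm:H}]
By Lemma \ref{lem:rudin}, we have to decide when $P_\alpha$ is bounded. Since $\Norm{P_\beta}\le\Norm{P_\alpha}$ for $\beta\le\alpha$, the conditions are necessary by Propositions \ref{prop:necX} and \ref{prop:necH}. They are sufficient in Theorem \ref{thm:X}(2) and Theorem \ref{thm:H}(3) by Proposition \ref{prop:boyd}. In the remaining cases, $\alpha=\omega+k$ or $\alpha=\omega\cdot2+k$ with $k$ finite, and we combine Lemma \ref{lem:succ} with Proposition \ref{prop:omega} or Proposition \ref{prop:omega2}.
\end{proof}

Corollary \ref{cor:main} follows at once.

\subsection{Examples}

Let $\operatorname{Exp}L^r$ be the Orlicz space associated with $e^{|x|^r}-1$. Both of its Boyd indices are $0$, and both indices of $L_1$ and of $L\log L=(\operatorname{Exp}L)'$ are $1$. The identity $\Eb e^{\pi(f)}=\exp(\Eb e^f-1)$ shows that $\operatorname{Exp}L$ has $(K_1)$ and that $\operatorname{Exp}L^2$ has $(K_2)$. On the other hand, $\mathcal N\notin\operatorname{Exp}L^2$ and $\sqrt{\mathcal N}\notin L_\infty$. The infinite ordinals $\alpha$ for which $R_\alpha$ is complemented are therefore as follows, with a standard enumeration in the last column.
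$$
\begin{array}{l|c|c}
X&\text{in }X^0&\text{in }H_X\\\hline
L_1&\text{none}&\alpha<\omega\cdot2\\
L\log L&\alpha<\omega\cdot2&\alpha<\omega\cdot3\\
L_p,\ 1<p<\infty&\text{all}&\text{all}\\
\operatorname{Exp}L&\alpha<\omega\cdot2&\alpha<\omega\cdot2\\
\operatorname{Exp}L^2&\text{none}&\alpha<\omega\cdot2\\
L_\infty&\text{none}&\text{none}
\end{array}
$$
The second line shows that neither ordinal in Corollary \ref{cor:main} can be lowered.

\begin{remark}
The results concern the spaces $R_\alpha$ in the position described in Section \ref{sec:prelim}. We do not decide when $R_\alpha$ is merely isomorphic to a complemented subspace of $X^0$ or $H_X$. For non-standard enumerations and $\alpha<\omega\cdot3$, we claim only the necessity of the conditions in Theorem \ref{thm:H}.
\end{remark}

\end{document}
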